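\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[lemma]{Remarks}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\FF{\mathbb F}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\Gerb{\operatorname{Gerb}}
\newcommand\Tot{\operatorname{Tot}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\alg{\mathrm{alg}}
\newcommand\UU{\operatorname{U}}
\newcommand\Sq{\operatorname{Sq}}

\begin{document}

\title{Small higher gerbes and the homotopy 2-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

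\begin{abstract}
A higher gerbe is called small if every submersion entering its definition is a fibre bundle of closed manifolds. We classify small gerbes, integrally and in every degree, over an arbitrary closed manifold. Their classes are exactly those obtained from crossed modules $V\to E$, with $V$ finitely generated abelian, by cocycles made of matrix coefficients of integral representations. In particular they see nothing beyond the second homotopy group. When the fundamental group is finite, small gerbes are classified by the cohomology of the Postnikov 2-type. On an aspherical manifold with virtually compact special fundamental group every class is small. In each degree from five on we also find torsion classes which survive on every finite-dimensional fibre bundle.
\end{abstract}

\maketitle

\section*{Introduction}

Integral classes of any degree are realized geometrically by higher versions of Murray's bundle gerbes \cite{Murray,CMW}, such as the bundle 2-gerbes of Stevenson \cite{Stevenson} and the multigerbes of Kottke and Melrose \cite{Bigerbes}. The spaces involved are usually open covers or path spaces. For analysis along the fibres one wants fibre bundles of closed manifolds. Mathai and Melrose \cite{MM} call a bundle gerbe on such a bundle \emph{small}, prove an index theorem for these gerbes, and ask which 3-classes they represent. Torsion classes occur, by a theorem of Serre \cite{Brauer}. So do decomposable classes \cite{MMS} and the volume classes of aspherical 3-manifolds \cite{MM}. Over a simply connected base only torsion classes occur, by Murray and Stevenson \cite{MS}.

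We answer the question for gerbes of every degree $n$. A 3-class is small as soon as it vanishes on one compact fibre bundle \cite{Bigerbes}. For $n\ge4$ the problem is of a different kind, because the bundle must carry a small gerbe of degree $n-1$ on its fibre product, and so on. The generator of $H^4(S^4;\ZZ)$, for example, vanishes on the Hopf bundle and is not small. We write $\Gerb^n(M)$ for the group of small gerbes of degree $n$ up to small equivalence, defined in \S\ref{S.def}. A class is \emph{small} if it lies in the image of the Dixmier-Douady map $\Gerb^n(M)\to H^n(M;\ZZ)$.

A function from a group to $\ZZ$ is \emph{representative} if it is a matrix coefficient of a representation on some $\ZZ^N$. A crossed module $\cG=(V\to E)$ has as its nerve a simplicial group $G_p=V^p\rtimes E$. Its classifying space $B\cG=|BG_\bullet|$ has only two homotopy groups, the cokernel and the kernel of $V\to E$; see \cite{Loday}. The cohomology of $B\cG$ is computed by the double complex of functions $(G_p)^q\to\ZZ$. Let $H^*_{\alg}(\cG)$ be the cohomology of the subcomplex of representative functions.

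\begin{thm}\label{T.main}
Let $M$ be a closed connected manifold and $n\ge2$. A class in $H^n(M;\ZZ)$ is small if and only if it lies in the image of
\[
H^n_{\alg}(\cG)\longrightarrow H^n(B\cG;\ZZ)\overset{f^*}\longrightarrow H^n(M;\ZZ)
\]
for some crossed module $\cG=(V\to E)$, with $V$ finitely generated abelian, and some map $f:M\to B\cG$. Moreover there is an inverse sequence of such crossed modules $\cG_i$, with compatible maps $M\to B\cG_i$, for which
\[
\Gerb^n(M)=\varinjlim_i H^n_{\alg}(\cG_i)\quad\text{for all }n\ge2.
\]
\end{thm}

So every small class is pulled back from the second Postnikov stage $\Pi_2M$, however many layers of compact bundles are used. For a finite fundamental group there is no other restriction.

\begin{thm}\label{T.finite}
If $\pi_1M$ is finite then $\Gerb^n(M)=H^n(\Pi_2M;\ZZ)$ for $n\ge2$, and the Dixmier-Douady map is pull-back to $M$. If $M$ is simply connected, a 4-class is represented by a small bigerbe if and only if it is a sum of products of 2-classes. If $M$ is 2-connected, every small gerbe is trivial.
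\end{thm}

Thus, over a 2-connected base, a Chern-Simons 2-gerbe \cite{CJMSW} with non-zero class has no small model. Serre's theorem also fails in degree four, since the unit tangent bundle of $S^4$ is 2-connected and has $H^4=\ZZ/2$. At the other extreme, the construction of \cite{MM} on 3-manifolds has an analogue in all dimensions and degrees.

\begin{thm}\label{T.special}
If $M$ is closed and aspherical, with virtually compact special fundamental group, then $\Gerb^n(M)=H^n(M;\ZZ)$ for $n\ge2$.
\end{thm}

By \cite{BHW} this applies to the closed arithmetic hyperbolic manifolds of simplest type. From degree five on, even the first bundle of a small gerbe may fail to exist for a torsion class.

\begin{thm}\label{T.torsion}
For every prime $p$ and every $n\ge5$ there are a closed simply connected manifold $M$ and a class of order $p$ in $H^n(M;\ZZ)$ which remains non-zero on every fibre bundle over $M$ whose fibre is a non-empty finite-dimensional manifold.
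\end{thm}

The idea behind Theorem~\ref{T.main} is the following. Compact bundles remove the part of $\pi_2$ which is visible to finitely generated local systems. In a fibre product this part could reappear through the boundary map from $\pi_3$ of the base to $\pi_2$ of the fibre. We show that compactness of the fibre prevents this, both rationally and modulo $p$. After the first bundle, therefore, everything can be computed from fundamental groups.

Small gerbes are defined in Section 1, and the bundles which kill 2-classes are described in Section 2. Representative cochains are studied in Section 3, and Section 4 contains the mod $p$ obstruction. Sections 5 and 6 establish descent for representative cochains, and Theorem~\ref{T.main} is deduced in Section 7. The other three theorems are proved in Sections 8, 9 and 10.

The rational vanishing of the boundary map goes back to Gottlieb \cite{Gottlieb}, and a statement of the same kind underlies \cite{MS}. Its mod $p$ counterpart is Weingram's theorem \cite{Weingram} that a map $\Omega S^{2m+1}\to K(\ZZ/p,2m)$ which is non-zero on $\pi_{2m}$ does not factor through a finite complex. Sections 4 and 10 prove the variants of that theorem which we need. The use of hypercovers to extract a homotopy type is due to Artin and Mazur \cite{AM}. The comparison of a group with its completions follows Serre's notion of a good group \cite{Serre} and its pro-algebraic version \cite{KPT,Pridham}.

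\section{Small higher gerbes}\label{S.def}

Until Section 10, manifolds are smooth and closed; their components may have different dimensions. A \emph{cover} is a surjective submersion $F\to X$, and so is a fibre bundle over each component of $X$. Its fibre powers $F^{[\bullet]}$ form a simplicial manifold. The finite families whose disjoint union is a cover define a Grothendieck topology on the category of manifolds. We set
\[
\Gerb^n(M)=H^{n-1}_{\mathrm{cov}}(M;\underline{\UU(1)}),\qquad n\ge2,
\]
the cohomology, in this topology, of the sheaf of smooth circle-valued functions. Concretely, by Verdier's theorem \cite{SGA}, an element is given by a hypercover $U_\bullet\to M$, in which each $U_p$ covers the manifold of compatible boundaries, and a smooth cocycle $U_{n-1}\to\UU(1)$.

Let $\cF$ be a complex of presheaves in non-negative degrees which takes disjoint unions to products. Write $\cF^\sharp$ for an injective resolution of its sheafification. We say that $\cF$ has \emph{descent} for $F\to X$ if $\cF(X)\to\Tot\cF(F^{[\bullet]})$ is a quasi-isomorphism. We use the following standard facts.
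\begin{enumerate}
\item $\cF^\sharp$ has descent for every cover. If $\cF$ has descent for every cover then $\cF\simeq\cF^\sharp$.
\item The map $\cF\to\cF^\sharp$ is a \emph{local equivalence}, meaning that each cohomology class of its cone dies on some cover. Any local equivalence $\cF_1\to\cF_2$ induces $\cF_1^\sharp\simeq\cF_2^\sharp$.
\end{enumerate}

The integral singular cochains $C^*$ have descent, since covers have local sections. Truncation therefore gives a map
\begin{equation}\label{E.K}
\cK:=(\tau_{\le1}C^*)^\sharp\longrightarrow (C^*)^\sharp\simeq C^*.
\end{equation}

\begin{lemma}\label{L.K}
$\Gerb^n(M)=H^n\cK(M)$ for $n\ge2$.
\end{lemma}

\begin{proof}
By the exponential sequence, $\tau_{\le1}C^*(X)$ is naturally quasi-isomorphic to the two-term complex $C^\infty(X;\RR)\to C^\infty(X;\UU(1))$. Real functions have descent, because integration against a fibre density of mass one contracts the augmented \v Cech complex. So they have no higher cohomology, and the long exact sequence gives the result.
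\end{proof}

The Dixmier-Douady map is the map on cohomology induced by \eqref{E.K}.

\begin{rems}\label{R.compare}
The usual models are included in this definition. A line bundle is trivial on its circle bundle, so $\cK\simeq(\tau_{\le2}C^*)^\sharp$. Call a multigerbe \cite{Bigerbes} small if the maps which are required to be locally split are covers. Its multisimplicial space is then an iterated \v Cech nerve of covers. Its line bundle and trivializations form a cocycle in the total complex of $\tau_{\le2}C^*$, so by descent its class is small. The same reasoning, applied twice, treats a bundle 2-gerbe all of whose submersions are covers.

Conversely a small class dies on a cover. For $n=3$ this is the criterion of \cite{Bigerbes} for that cover to carry a bundle gerbe, so in degree three our small classes are those of \cite{MM}.
\end{rems}

\section{Abelian covers}

Call a cover of a connected manifold \emph{abelian} if its fibre $Z$ is connected, $\pi_1Z$ is abelian and $\pi_2Z=0$. Fibre products of abelian covers are abelian. A \emph{lattice system} is a local system with stalk $\ZZ^r$.

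\begin{lemma}\label{L.kill}
Let $X$ be connected, let $V$ be a local system of finitely generated abelian groups and let $b\in H^2(X;V)$. Then $b$ dies on a cover. The cover can be taken abelian if $V$ is a lattice system, or if $V=q_*(\ZZ/N)$ for a finite covering $q:X'\to X$ with $X'$ connected.
\end{lemma}

\begin{proof}
For a lattice system, $b$ is the class of a torsor under the bundle of tori $(V\otimes\RR)/V$, and it dies on that torsor.

Suppose $V=\ZZ/N$. By Serre's theorem \cite{Brauer} every torsion class in $H^3(X;\ZZ)$ is the class of a principal $\operatorname{PU}(r)$-bundle, for some $r$. Apply this to the integral Bockstein of $b$. On the total space $b$ lifts to an integral class, which dies on a circle bundle. The fibre of the composite is a principal circle bundle over $\operatorname{PU}(r)$. It has $\pi_2=0$, and its fundamental group is a central extension of a cyclic group, hence abelian.

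If $V=q_*(\ZZ/N)$, regard $b$ as a class in $H^2(X';\ZZ/N)$ and kill it by an abelian cover $F'\to X'$. The bundle over $X$ with fibres $\prod_{x'\in q^{-1}(x)}F'_{x'}$ is abelian. Its pull-back to $X'$ maps to $F'$, so it kills $b$.

In general, first kill the image of $b$ modulo the torsion subsystem. Then make the torsion subsystem constant by a finite covering and use the case $\ZZ/N$.
\end{proof}

\section{Representative cochains}\label{S.rep}

Let $\cO(\pi)$ be the ring of representative functions on a group $\pi$. Equivalently, these are the functions $\pi\to\ZZ$ whose translates generate a finitely generated group. Three properties follow directly from this description.
\begin{enumerate}
\item $\cO(\pi\times\pi')=\cO(\pi)\otimes\cO(\pi')$.
\item A function is representative if and only if it is so on each coset of a given subgroup of finite index.
\item $\cO(\pi)/N$ is the ring of locally constant functions from the profinite completion $\hat\pi$ to $\ZZ/N$.
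\end{enumerate}

For a space $X$, consider the integral cochains on the nerve of its fundamental groupoid. Once the $q+1$ vertices are fixed in one component, a $q$-cochain is a function on a copy of $(\pi_1X)^q$. Let $\cR(X)$ be the subcomplex for which all these functions are representative. It is torsion-free and functorial, and it maps to $C^*(X)$. For connected $X$, restriction to a base point is a homotopy equivalence from $\cR(X)$ to the complex $\cO((\pi_1X)^\bullet)$. Homomorphisms to $\ZZ$ are representative, so $\tau_{\le1}\cR\simeq\tau_{\le1}C^*$.

If $X'\to X$ is a finite Galois covering with group $\Delta$, then each $\cR^q(X')$ is a coinduced $\Delta$-module. Its invariants are $\cR^q(X)$, by (2). So $\cR$ has descent for such coverings.

From now on $k$ denotes $\QQ$ or one of the fields $\FF_p$, and it is mostly suppressed from the notation. Let $X$ be a connected manifold with a base point, and put
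\[
G(X)=\operatorname{Spec}(\cO(\pi_1X)\otimes k).
\]
This is an affine group scheme, and $\cR(X)\otimes k$ computes its cohomology. For $k=\FF_p$ it is the profinite completion. For $k=\QQ$ its finite-dimensional representations are the rationalized lattice systems. In both cases we call the representations of $G(X)$ \emph{admissible} local systems. The finite-dimensional ones are closed under extensions: over $\QQ$ one clears denominators in the extension cocycle, using finite generation of $\pi_1X$. Hence
\begin{equation}\label{E.H1}
H^q(G(X);U)=H^q(X;U)\ \ (q=0,1),\qquad H^2(G(X);U)\hookrightarrow H^2(X;U)
\end{equation}
for admissible $U$, the last statement following by dimension shifting.

Let $I_X$ be the regular representation of $G(X)$ and put $A^*(X)=H^*(X;I_X)$. Then $A^0=k$ and $A^1=0$. By (2) and Shapiro's lemma, $A^*$ is unchanged on passing to a connected finite covering. For $k=\FF_p$ it is the direct limit of $H^*(X';\FF_p)$ over these coverings. For admissible $U$ there is the usual isomorphism $U\otimes I_X\cong U_0\otimes I_X$, where $U_0$ is the constant system with the same stalk. It is natural and compatible with tensor products.

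Let $\phi:F\to X$ be a cover with connected fibre $Z$. An admissible system on which $\pi_1Z$ acts trivially descends to $X$. So $G(F)\to G(X)$ is faithfully flat, its kernel is the Zariski closure of $\pi_1Z$, and $\phi_*I_F=I_X$. Since $Z$ is compact, $R^q\phi_*W$ is admissible whenever $W$ is. The Leray spectral sequence therefore takes the form
\begin{equation}\label{E.Leray}
E_2^{s,t}=A^s(X)\otimes H^t(Z;W)\Longrightarrow H^{s+t}(F;W\otimes\phi^*I_X).
\end{equation}
For $W=I_F$ it is multiplicative. In that case the abutment is a direct sum of copies of $A^*(F)$, and the edge map from $E_2^{*,0}$ is a direct sum of copies of $A^*(X)\to A^*(F)$.

\begin{proposition}\label{P.local}
$\cR^\sharp\simeq\cK$, compatibly with the maps to $C^*$.
\end{proposition}

\begin{proof}
We must show that any $\gamma\in H^q\cR(X)$ with $q\ge2$ dies on a cover. We may take $X$ connected. By dimension shifting, the rationalization of $\gamma$ is the image, under $q-2$ connecting maps, of a class in $H^2(G(X);U)$ with $U$ finite-dimensional. By Lemma~\ref{L.kill} there is a torus bundle $F$ on which that class dies in $H^2(F;U)$. It then dies in $H^2(G(F);U)$, by \eqref{E.H1}. So $\gamma$ becomes torsion in $H^q\cR(F)$. It is thus the Bockstein of a class in $H^{q-1}(\widehat{\pi_1F};\ZZ/N)$, which dies on a finite covering.
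\end{proof}

\section{Mod $p$ classes of degree three}\label{S.modp}

In this section modules, tensor products and local systems of chain complexes are taken in the derived, $\infty$-categorical, sense. Let $K=K(\ZZ/p,2m)$, a topological abelian group, and let $R=C_*(\Omega K;\ZZ)$. This is a commutative ring, with $H_0R=\ZZ$ and with finite homology in each positive degree.

For $y:T\to K$, let $P_y\to T$ be the pull-back of the path fibration. Its fibrewise chains form a local system $R_y$ of invertible $R$-modules on $T$. There is an augmentation $R_y\to\ZZ$, and $R_{y+y'}\simeq R_y\otimes_RR_{y'}$. We say that $y$ has a \emph{transfer of degree $C$} if multiplication by $C$ on the constant system $\ZZ$ lifts to a map $\ZZ\to R_y$. In that case $C\cdot H_*(T;\ZZ)$ lies in the image of $H_*(P_y;\ZZ)$.

\begin{lemma}\label{L.div}
Let $Y$ be a finite connected complex of dimension $2m$. Suppose that $y\in H^{2m}(Y;\ZZ/p)$ is non-zero on some $t\in H_{2m}(Y;\ZZ)$. Then there is no integer $C\ne0$ such that all the maps
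\[
y_1+\dots+y_j:Y^j\longrightarrow K,\qquad j\ge1,
\]
have transfers of degree $C$.
\end{lemma}

\begin{proof}
For dimensional reasons $y$ lifts to an integral class $\tilde y$. The class $\xi=\tilde y_1+\dots+\tilde y_j$ is divisible by $p$ on $P_{y_1+\dots+y_j}$. If $C\,t^{\times j}$ lifts to that space, then $p^j$ divides
\[
C\langle\xi^j,t^{\times j}\rangle=C\,j!\,\langle\tilde y,t\rangle^j.
\]
For $j=p^r-1$ the $p$-adic valuation of $j!$ is $j/(p-1)-r\le j-r$. So $p^r$ divides $C$ for every $r$.
\end{proof}

\begin{proposition}\label{P.W}
Let $X$ be connected. If $a\in H^3(X;\ZZ/p)$ dies on a cover, then $a$ is pulled back from a connected space with $\pi_1$ and $\pi_2$ finite and all higher homotopy groups zero.
\end{proposition}

\begin{proof}
Take $m=1$ and let $P\to X$ be the principal $K$-bundle classified by $a:X\to BK$. The cover lifts to a map $s:F\to P$. The chains on the homotopy fibres of $s$ form a local system on $P$. Its restriction to one fibre $K$ of $P$ is an $R$-module $L$. This module is perfect, because the fibre $Z$ of $F$ is a finite complex, and $L\otimes\QQ\simeq C_*(Z;\QQ)\ne0$.

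The group $K$ acts on local systems over $K$ by translation, that is, by tensoring with the modules $R_y$. Let $y:S^2\to K$ generate $\pi_2K$. The family $R_y\otimes_RL$ over $S^2$ is classified by an element
\[
\omega\in\pi_2B\Aut(L)=H_1\End_R(L),\qquad p\omega=0.
\]
We claim that $\omega\ne0$. Since $\End_R(L)$ is perfect and $R\otimes\QQ\simeq\QQ$, there is an $R$-linear map $\ell:\End_R(L)\to R$ taking the identity to an integer $C\ne0$. Suppose that $\omega=0$. Then $R_y\otimes_RL$ is constant. Treating one factor at a time, so is $R_{y_1+\dots+y_j}\otimes_RL$ over $(S^2)^j$, by a trivialization which is the identity at the base point. The adjoint of this trivialization gives
\[
\ZZ\longrightarrow R_{y_1+\dots+y_j}\otimes_R\End_R(L)\overset{\ell}\longrightarrow R_{y_1+\dots+y_j}.
\]
This is a transfer of degree $C$, as one sees at the base point. That contradicts Lemma~\ref{L.div}.

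Put $L_r=L\otimes\ZZ/p^r$, a module over $R\otimes\ZZ/p^r$. Its endomorphism complex is $\End_R(L)\otimes\ZZ/p^r$, which has finite homology in each degree. The group $H_1\End_R(L)$ is finitely generated, so $\omega$ has non-zero image in $H_1\End(L_r)$ for some $r$. Form the homotopy quotient for the translation action,
\[
B\Aut(L_r)\longrightarrow B=B\Aut(L_r)_{hK}\longrightarrow BK.
\]
The local system on $P$ lifts $a$ to a map $X\to B$, and all homotopy groups of $B$ are finite. The boundary map $\pi_3BK\to\pi_2B\Aut(L_r)$ sends a generator to the image of $\omega$, so it is injective. Hence the class $B\to BK=K(\ZZ/p,3)$ vanishes on $\pi_3B$, and it is therefore pulled back from $\Pi_2B$.
\end{proof}

\section{Tame towers}

A \emph{tower} $X$ is a sequence $X_0\leftarrow X_1\leftarrow\cdots$ of pointed connected manifolds and covers with connected fibres. A \emph{cover of towers} $F\to X$ is a compatible sequence of maps such that $F_0\to X_0$ and all the maps $F_{i+1}\to F_i\times_{X_i}X_{i+1}$ are covers with connected fibres. Fibre products of such covers, taken level by level, are again covers of towers.

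We extend $\cR$, $\cK$, $I_X$, $A^*$ and cohomology, including that of the fibres, to towers by direct limits. Similarly $G(X)=\varprojlim G(X_i)$. The statements of \S\ref{S.rep} pass to the limit. So does descent for $\cK$, since our complexes are uniformly bounded below.

A tower is \emph{tame} if $A^2(X)=0$ for every $k$. For the finite fields it is convenient to use
\[
D(X)=\varinjlim H^2(X';\QQ/\ZZ),
\]
the limit over the connected finite coverings of the $X_i$. The corresponding limit in degree one is zero. So $D(X)$ is a torsion group whose $p$-torsion subgroup is $A^2(X)$ for $k=\FF_p$.

\begin{lemma}\label{L.ab}
If $F\to X$ is an abelian cover of connected manifolds, then $D(X)\to D(F)$ is onto, and so is $A^2(X)\to A^2(F)$ for $k=\QQ$.
\end{lemma}

\begin{proof}
Let $Z$ be the fibre and $V=\pi_1Z$. Since $\pi_2Z=0$, the cohomology of $Z$ in degrees at most two is that of $V$.

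Consider $D$ first. A connected finite covering of $F$ is an abelian cover of a finite covering of $X$. So it suffices to treat the image of a class $c\in H^2(F;\ZZ/N)$. Let $\tilde F\to F$ be the $K(\ZZ/N,1)$-fibration classified by $c$. The fibre of $\tilde F\to X$ has as its fundamental group a central extension $\tilde V$ of $V$ by $\ZZ/N$. The commutator pairing of this extension is the evaluation of $c$ on $H_2(Z;\ZZ)=\Lambda^2V$.

As for any fibration, $\pi_1\tilde F$ acts on $\tilde V$, with elements coming from the fibre acting by conjugation. The action factors through $\pi_1F$, because $\ZZ/N$ is central. Being finitely generated and nilpotent, $\tilde V$ has a finite characteristic quotient into which $\ZZ/N$ injects. Pass to the finite covering of $F$ defined by the kernel of the action on that quotient. On the new fibre the commutator pairing is zero, so $c$ restricts to zero there with $\QQ/\ZZ$ coefficients. Its component in the term $E^{1,1}_\infty$ of the Leray spectral sequence dies on a finite covering of the base. After that, $c$ comes from the base.

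Now let $k=\QQ$. The closure of $V$ in $G(F)$ is commutative, so it is the product of a group $N_m$ of multiplicative type and a vector group $N_u=(V\otimes\QQ)/U$. Acting through the coefficients, $V$ is trivial on $H^*(V;I_F)$, and hence so is its closure. Thus $H^*(V;I_F)=H^*(V;I_F^{N_m})$. The $N_u$-torsor $G(F)/N_m\to G(X)$ has affine base and so is trivial. Consequently, as algebras,
\[
H^*(V;I_F)=H^*(V;\QQ[N_u])\otimes I_X=\Lambda^*U^*\otimes I_X,
\]
where $\QQ[N_u]$ is the ring of polynomial functions on $N_u$.

In \eqref{E.Leray} with $W=I_F$, the differential $d_2$ is $I_X$-linear. It is injective on $E_2^{0,1}=U^*\otimes I_X$, since $A^1(F)=0$. By the Leibniz rule, $d_2$ on $E_2^{0,2}$ is the inclusion $\Lambda^2U^*\subset U^*\otimes U^*$ followed by $d_2\otimes1$, so it is also injective. Finally $E_2^{1,1}=0$. The edge map in degree two is therefore onto.
\end{proof}

\begin{lemma}\label{L.exist}
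(i) For a connected manifold $M$ there is a tower $F$ of abelian covers of $M$ such that every fibre power $F^{[j]}$ over $M$ is tame.

(ii) If $X$ is a tower, any cover $F_0\to X_0$ with connected fibres extends to a cover of towers $F\to X$ with $F$ tame.
\end{lemma}

\begin{proof}
Up to isomorphism there are countably many 2-classes on $M$ with coefficients in a lattice system or in a system $q_*(\ZZ/N)$. Choose an abelian cover killing each, and let $F_i$ be the fibre product of the first $i$ of them. The maps $D(M)\to D(F^{[j]})$ and, over $\QQ$, $A^2(M)\to A^2(F^{[j]})$ are then zero. By Lemma~\ref{L.ab} they are also onto. This proves (i).

For (ii), enumerate the 2-classes of these two kinds on each $F_i$ as it is constructed. By Lemma~\ref{L.kill} there is an abelian cover $F_{i+1}$ of $F_i\times_{X_i}X_{i+1}$ which kills the first $i$ classes on each of $F_0,\dots,F_i$. Every class is eventually killed, so $F$ is tame.
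\end{proof}

The next proposition expresses the vanishing of the boundary map mentioned in the Introduction. It applies to arbitrary compact fibres.

\begin{proposition}\label{P.fibre}
If $F\to X$ is a cover of tame towers, with fibre $Z$, then $H^1(Z;I_F)=H^2(Z;I_F)=0$ for every $k$.
\end{proposition}

\begin{proof}
In \eqref{E.Leray} with $W=I_F$, the columns $s=1,2$ vanish, and so does the abutment in degrees one and two. Hence $H^1(Z;I_F)=0$, and
\begin{equation}\label{E.d3}
d_3:H^2(Z;I_F)\longrightarrow A^3(X)\otimes H^0(Z;I_F)
\end{equation}
is injective. We show that \eqref{E.d3} is zero.

Let $k=\QQ$. For a linear form $\lambda$ on $A^3(X)$, the map $\theta=(\lambda\otimes1)d_3$ is a derivation of $H^*(Z;I_F)$ of degree $-2$. A class $c$ of degree two comes from some finite level, where the fibre has finite dimension, so $c^j=0$ for some $j$. Then
\[
0=\theta^j(c^j)=j!\,(\theta c)^j.
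\]
The ring $H^0(Z;I_F)=I_X$ is a union of rings of functions, so it is reduced. Hence $\theta c=0$.

Let $k=\FF_p$. The image of \eqref{E.d3} is the kernel of the edge map, so it suffices to show that $A^3(X)\to A^3(F)$ is injective. An element of the kernel is represented by a class $a\in H^3(X';\FF_p)$, on a finite covering $X'$ of some $X_i$, which dies on a cover of $X'$. By Proposition~\ref{P.W} it comes from a space $B$ with finite $\pi_1$ and $\pi_2$ and no higher homotopy. After a further finite covering, the map to $B$ lifts to $K(\pi_2B,2)$.

Tameness at all primes implies that any 2-class with finite coefficients dies on a finite covering of some later $X_j$. There the map to $B$ is null-homotopic. So $a$ is zero in $A^3(X)$.
\end{proof}

\section{Descent}

\begin{proposition}\label{P.product}
Let $F\to X$ and $Y\to X$ be covers of tame towers and put $Q=F\times_XY$. Then $Q$ is tame, and
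\[
G(Q)\longrightarrow\bar G:=G(F)\times_{G(X)}G(Y)
\]
is faithfully flat. Its kernel is trivial for $k=\FF_p$ and of multiplicative type for $k=\QQ$.
\end{proposition}

\begin{proof}
Let $Z$ and $Z'$ be the fibres of $F$ and $Y$ over $X$. At each level, $G(Q)$ maps onto $G(Y)$, and $\pi_1Z$ is dense in the kernel of $\bar G\to G(Y)$. So $G(Q)\to\bar G$ is faithfully flat.

Let $N$ and $N'$ be the kernels of the maps from $G(Q)$ to $G(Y)$ and $G(F)$. At each level they are the closures of $\pi_1Z$ and $\pi_1Z'$. They commute, since the fibre of $Q\to X$ is $Z\times Z'$. The kernel in question is $C=N\cap N'$, which is therefore commutative.

Let $J=I_F\otimes_{I_X}I_Y$ be the regular representation of $\bar G$, so that $J=I_Q^C$. The group $\pi_1Z$ acts trivially on $I_X$ and $I_Y$, and $I_Y$ is flat over $I_X$. By Proposition~\ref{P.fibre},
\[
H^t(Z;J)=H^t(Z;I_F)\otimes_{I_X}I_Y=0,\qquad t=1,2.
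\]
Apply \eqref{E.Leray} to $Q\to Y$ with $W=J$. The tower $Y$ is tame, and $J\otimes I_Y$ is a sum of copies of $J$. It follows that
\begin{equation}\label{E.J}
H^1(Q;J)=H^2(Q;J)=0.
\end{equation}
By Shapiro's lemma and \eqref{E.H1}, $H^1(C;k)=H^1(G(Q);J)=0$.

For $k=\FF_p$ the abelian profinite group $C$ does not depend on $p$. It has no quotient of prime order, so it is trivial. Then $J=I_Q$, and \eqref{E.J} gives $A^2(Q)=0$.

For $k=\QQ$ the unipotent factor of $C$ is trivial, so $C$ is of multiplicative type. In particular it is linearly reductive, and $I_Q=J\oplus I'$ with $(I')^C=0$. It remains to prove that $H^2(Q;I')=0$.

Let $W\subset I'$ be a finite-dimensional subrepresentation, and work at any level where it is defined. The group $N'$ acts on $H^t(Z;W)$ in two ways: through the coefficients, and through $G(Y)$ by the monodromy of $Q\to Y$. These algebraic actions agree on the dense subgroup $\pi_1Z'$, since the bundle is a product over $Z'$. So they are equal. The second is trivial on $C$, and therefore
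\[
H^t(Z;W)=H^t(Z;W)^C=H^t(Z;W^C)=0
\]
for all $t$. Hence $H^*(Q;I')=0$.
\end{proof}

\begin{proposition}\label{P.descent}
If $F\to X$ is a cover of tame towers, then every $F^{[j]}$ is tame and $\cR(X)\simeq\Tot\cR(F^{[\bullet]})$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P.product} inductively with $Y=F^{[j-1]}$. This shows that $F^{[j]}$ is tame. It also shows that $G(F^{[j]})$ maps onto the fibre power $G(F)^{[j]}$ over $G(X)$, with linearly reductive kernel. These two groups therefore have the same cohomology with coefficients in $k$.

Thus $\Tot\cR(F^{[\bullet]})\otimes k$ is quasi-isomorphic to the total complex of regular functions on $(G(F)^{[j]})^q$. For fixed $q$ this is the Amitsur complex of the faithfully flat map $G(F)^q\to G(X)^q$, which resolves the functions on $G(X)^q$. So $\cR(X)\to\Tot\cR(F^{[\bullet]})$ is a quasi-isomorphism after tensoring with $\QQ$ and with each $\FF_p$. The complexes are torsion-free, so it is a quasi-isomorphism.
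\end{proof}

\begin{proposition}\label{P.tame}
For every tame tower $X$ the map $\cR(X)\to\cK(X)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\cC$ be the cone of $\cR\to\cR^\sharp\simeq\cK$; it is bounded below. Assume inductively that $H^q\cC$ vanishes on all tame towers for $q<n$, and let $\gamma\in H^n\cC(X)$. After reindexing, $\gamma$ comes from $X_0$ and dies on a connected cover $F_0\to X_0$.

Choose a normal subgroup of finite index in $\pi_1X_0$ contained in the image of $\pi_1F_0$. It defines a finite Galois covering $X'\to X$, and $X'$ is tame. Both $\cR$ and $\cK$ have descent for this covering, so $\cC$ does too. By the inductive hypothesis and the descent spectral sequence, $H^n\cC(X)\to H^n\cC(X')$ is injective. Replacing $X$ by $X'$, and $F_0$ by a component of its pull-back, we may assume that $F_0\to X_0$ has connected fibres.

Extend $F_0$ to a tame tower $F\to X$ by Lemma~\ref{L.exist}(ii). By Proposition~\ref{P.descent}, $\cC(X)\simeq\Tot\cC(F^{[\bullet]})$ and all the $F^{[j]}$ are tame. So $H^n\cC(X)\to H^n\cC(F)$ is injective for the same reason as before. Hence $\gamma=0$.
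\end{proof}

\section{Proof of Theorem~\ref{T.main}}

Let $F$ be the tower of Lemma~\ref{L.exist}(i). Descent for $\cK$ and Proposition~\ref{P.tame} give
\begin{equation}\label{E.main}
\cK(M)\simeq\Tot\cK(F^{[\bullet]})\simeq\varinjlim_i\Tot\cR(F_i^{[\bullet]}).
\end{equation}
Let $Z_i$ be the fibre of $F_i\to M$. Then $V_i=\pi_1Z_i$ is finitely generated abelian, and $\cG_i=(V_i\to\pi_1F_i)$ is a crossed module. The projection $F_i^{[p+1]}\to F_i$ has a diagonal section, so
\[
\pi_1F_i^{[p+1]}=V_i^p\rtimes\pi_1F_i.
\]
This simplicial group is the nerve of $\cG_i$; see \cite{Loday}. So the $i$th term on the right of \eqref{E.main} has cohomology $H^*_{\alg}(\cG_i)$. Its map to $H^*(M;\ZZ)$ is induced by
\[
M\simeq|F_i^{[\bullet]}|\longrightarrow|B\pi_1F_i^{[\bullet]}|=B\cG_i.
\]
With Lemma~\ref{L.K}, this proves the formula for $\Gerb^n(M)$ and the necessity of the condition.

Conversely, let $\cG=(V\to E)$ and $f:M\to B\cG$ be as in the theorem. The map $BE\to B\cG$ has homotopy fibre $K(V,1)$, and its homotopy \v Cech nerve is $BG_\bullet$. The only obstruction to lifting $f$ to $BE$ is a class in $H^2(M;V)$, with local coefficients. By Lemma~\ref{L.kill} a lift exists on some cover $F'\to M$. It induces a map of \v Cech nerves, and hence maps
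\[
\Tot\cR(BG_\bullet)\longrightarrow\Tot\cR(F'^{[\bullet]})\longrightarrow\Tot\cK(F'^{[\bullet]})\simeq\cK(M)
\]
compatible with those to singular cochains. So the image of $H^n_{\alg}(\cG)$ consists of small classes. \qed

\section{Finite fundamental group}

\begin{proof}[Proof of Theorem~\ref{T.finite}]
Representative cochains compute the cohomology of $\ZZ^r$. Indeed, modulo $p$ they give the cohomology of $\hat\ZZ^r$. Rationally they give that of the product of an $r$-dimensional vector group and a group of multiplicative type. In each case this is the exterior algebra on $H^1$. By descent for finite Galois coverings, the same conclusion holds for finitely generated virtually abelian groups.

If $\pi_1M$ is finite, the groups $V_i^p\rtimes\pi_1F_i$ are virtually abelian. So $H^*_{\alg}(\cG_i)=H^*(B\cG_i;\ZZ)$. By the homotopy sequence of $F_i\to M$, the map $M\to B\cG_i$ is an isomorphism on $\pi_1$. It is onto on $\pi_2$, with kernel the image of $\pi_2F_i$.

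Let $q:\tilde M\to M$ be the universal covering, and write $\pi_2M$ as a finite sum of cyclic groups. The components of the canonical class in $H^2(\tilde M;\pi_2M)$ correspond to classes on $M$ with coefficients in $q_*\ZZ$ or $q_*(\ZZ/N)$. By construction they die on $F_i$ for large $i$. Then $\pi_2F_i\to\pi_2M$ is zero, and $B\cG_i\simeq\Pi_2M$. This proves the first assertion and the last.

If $M$ is simply connected then $\Pi_2M=K(A,2)$, with $A=H_2(M;\ZZ)$. The group $H^4(K(A,2);\ZZ)$ consists of the integral quadratic forms on $A$, and these are sums of products of linear forms. By Remarks~\ref{R.compare}, the class of a small bigerbe is therefore a sum of products of 2-classes. Conversely such a sum is represented by a product of the decomposable bigerbes of \cite{Bigerbes}, which are built on circle bundles.
\end{proof}

\section{Aspherical manifolds}

The definition of $A^*$ makes sense for any group $\pi$ with a finite classifying space, and gives a contravariant functor of $\pi$. Call $\pi$ \emph{good} if $A^q(\pi)=0$ for all $q>0$ and all $k$. For finite fields the following argument recovers results of Lorensen \cite{Lorensen} and Schreve \cite{Schreve}, whose pattern it follows.

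\begin{proof}[Proof of Theorem~\ref{T.special}]
We first show that a finitely generated right-angled Artin group $\pi$ is good, by induction on the number of generators. Deleting a generator exhibits $\pi$ as an HNN extension of a smaller such group $\pi'$ over another one $\pi''$. Both are retracts of $\pi$. So $G(\pi')$ is a retract of $G(\pi)$, and $I_\pi$ restricts to $\pi'$ as a sum of copies of $I_{\pi'}$. The same holds for $\pi''$. The Mayer-Vietoris sequence gives $A^q(\pi)=0$ for $q\ge2$, and $A^1$ always vanishes.

Goodness passes to retracts by functoriality, and $A^*$ is unchanged on passing to a subgroup of finite index. By Haglund and Wise \cite{HW}, a virtually compact special group has a subgroup of finite index which is a retract of a subgroup of finite index in a finitely generated right-angled Artin group. So $\pi_1M$ is good.

Injective admissible systems are thus acyclic on $M$, which gives $H^*(G(M);k)=H^*(M;k)$ for every $k$. Hence $\cR(M)\simeq C^*(M)$. The constant tower $M$ is tame, so also $\cR(M)\simeq\cK(M)$ by Proposition~\ref{P.tame}.
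\end{proof}

\section{Torsion classes which survive on every bundle}

\begin{proof}[Proof of Theorem~\ref{T.torsion}]
Let $\iota$ be the fundamental class of $K(\ZZ/p,n-2)$ and let $u$ be its integral Bockstein. Define a mod $p$ class $y$ by the table
\[
\begin{array}{c|cc}
&p\text{ odd}&p=2\\ \hline
n\text{ odd}&P^1\beta\iota&\Sq^2\Sq^1\iota\\
n\text{ even}&P^{p+1}\beta P^1\beta\iota&\Sq^6\Sq^3\Sq^1\iota.
\end{array}
\]
In each case $y$ has even degree $2m$ and is obtained from $u$ by a stable operation. The class $\beta y$ is given by an admissible monomial, of excess $2$ if $n$ is odd and $3$ if $n$ is even. This excess is less than $n-2$, so $\beta y\ne0$ by the computation of Cartan and Serre \cite{Cartan}. Hence $y$ is non-zero on the Bockstein of some mod $p$ homology class, and so on an integral homology class.

Let $Y$ be a finite $2m$-skeleton of $K(\ZZ/p,n-2)$. The pair $(Y,y)$ satisfies the hypothesis of Lemma~\ref{L.div}. The suspension $\alpha\in H^n(\Sigma Y;\ZZ)$ of $u$ has order $p$.

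Suppose that $\alpha$ dies on a bundle over $\Sigma Y$ whose fibre $Z$ is a non-empty finite-dimensional manifold. Then the suspension of $y$ dies too. Let $\mu:Y\times Z\to Z$ be the clutching map, normalized to be the identity over the base point. The Mayer-Vietoris sequence gives a class $x\in H^{2m}(Z;\ZZ/p)$ with
\[
\mu^*x=y\times1+1\times x.
\]
Starting from a point of $Z$ and iterating $\mu$, we obtain maps $Y^j\to Z$ which pull $x$ back to $y_1+\dots+y_j$.

Since $Z$ is finite-dimensional, all these sums factor up to homotopy through one finite skeleton $K_0$ of $K=K(\ZZ/p,2m)$. For the inclusion $e:K_0\to K$, the augmentation $R_e\to\ZZ$ is a rational equivalence of local systems on a finite complex. So $e$ has a transfer of some degree $C\ne0$. Pulling it back to each $Y^j$ contradicts Lemma~\ref{L.div}.

Finally let $M$ be the boundary of a smooth regular neighbourhood of $\Sigma Y$ in a Euclidean space of large dimension. It is closed and simply connected, and it has $\Sigma Y$ as a homotopy retract. The pull-back of $\alpha$ to $M$ has the required property.
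\end{proof}

Theorem~\ref{T.main} decides which 4-classes are small. The following weaker question in that degree is not settled here.

\smallskip
\emph{Does every integral 4-class on a closed manifold die on some compact fibre bundle?}

\end{document}
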